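\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[Frames of the spectral exterior calculus]{A short proof of the frame theorems\\ of the spectral exterior calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorems of Berry and Giannakis that products of Laplacian eigenfunctions and their differentials form frames for $L^2$ spaces of vector fields and $k$-forms, and for the $H^1$ space of 1-forms, on a closed Riemannian manifold. The frame elements are viewed as images of a scalar orthonormal basis under multiplication operators. Both frame bounds then follow from Parseval's identity and one fiberwise matrix inversion. No Hodge decomposition, Weyl asymptotics, sharp eigenfunction bounds, or embedding theorem for eigenfunction maps is needed. The argument does not depend on the degree of the forms or the Sobolev order, so it also establishes the conjecture of Berry and Giannakis for $H^p$ spaces of $k$-forms.
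\end{abstract}

\maketitle

\section{Introduction}

Manifold learning algorithms give access to the eigenvalues $\lambda_j$ and eigenfunctions $\phi_j$ of the Laplacian on functions. The spectral exterior calculus (SEC) of Berry and Giannakis \cite{BG} uses these scalar data to represent vector fields and differential forms, by expanding them in the products
\begin{equation}\label{eqProducts}
\phi_i \grad\phi_j, \qquad \phi_i\, d\phi_{j_1}\wedge\cdots\wedge d\phi_{j_k}.
\end{equation}
The representation has since been used to learn dynamical systems \cite{DGGS}, and extended to diffusion operators on more general spaces \cite{Jones,JL}.

The products in \eqref{eqProducts} are linearly dependent, and the theory rests on the fact that, suitably truncated or weighted, they are frames. This is the main result of \cite{BG}. It is proved there for $L^2$ spaces of vector fields and $k$-forms (Theorem~4.3) and, by a separate and longer argument, for the $H^1$ space of 1-forms (Theorem~4.4). The extension to $H^p$ spaces of $k$-forms is left as Conjecture~4.5. More recently, Jones and Lanners \cite[Section~4.2]{JL} studied $L^2$ frame bounds for spanning sets generated by the coordinates of a given immersion, and reduced them to pointwise bounds. We know of no other proof of the $H^1$ theorem, and of no proof of the conjecture.

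In this paper, we obtain both theorems and the conjecture from one short argument. Its analytic inputs are the textbook elliptic estimate and Sobolev inequality, and no result of \cite{BG} is used. Table~\ref{tabCompare} compares the two proofs.

\begin{table}[ht]
\caption{\label{tabCompare}Ingredients of the original proof and of the present one.}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{.2\linewidth}p{.39\linewidth}p{.3\linewidth}}
\hline
Step & Berry and Giannakis \cite{BG} & This paper\\
\hline\hline
Pointwise spanning & Embedding theorem of \cite{Portegies} & Density and compactness\\
Summability & H\"ormander, Shi--Xu, and Weyl estimates & Sobolev inequality\\
Upper bound in $H^1$ & $d$ and $\delta$ of the frame elements; two Hodge decompositions & Parseval's identity\\
Lower bounds & Separate arguments in $L^2$ and $H^1$ & One Cauchy--Schwarz inequality\\
Spaces covered & $L^2$ for all $k$; $H^1$ for $k=1$ & $H^p$ for all $k$ and $p\geq0$\\
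\hline
\end{tabular}
\end{table}

Several of the ideas we use have earlier sources. Testing a frame inequality through a family of operators, and deriving the lower bound from a resolution of the identity, are standard for generalized frames; see Sun \cite[Section~2 and Theorem~3.1]{Sun}. Inverting the fiberwise frame operator of finitely many spanning sections is familiar from Hilbert module theory \cite{FL}, \cite[Proposition~2.5]{Enstad}, and the lower bounds in \cite{BG} start from a related expansion using the pseudoinverse of a Gram matrix. That eigenfunctions separate tangent vectors is classical \cite{BBG}; see \cite{Bates,Portegies} for history and quantitative versions. Our contribution is to apply these ideas directly in the Sobolev inner products, which removes the estimates that make up most of the original proof.

Section~\ref{secOverview} describes the method, and Section~\ref{secSpaces} fixes the function spaces. The theorem is stated and proved in Section~\ref{secFrames}. Section~\ref{secDiscussion} discusses a consequence for finite-dimensional approximation.

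\section{Overview of the method}\label{secOverview}

Each family in question arises by multiplying an orthonormal basis of the scalar space $H^p$ by smooth forms $\alpha_I$. Let $M_I$ be the operator $f\mapsto f\alpha_I$. Parseval's identity turns the frame sum of a form $\omega$ into $\sum_I\norm{M_I^*\omega}^2$. This is bounded above as soon as $\sum_I\norm{M_I}^2<\infty$. It is bounded below as soon as the identity operator is a finite sum $\sum_I M_IQ_I$ with bounded $Q_I$, and such $Q_I$ come from linear algebra in each fiber.

The point is that the Sobolev adjoints $M_I^*$ never have to be computed. The estimates on exterior derivatives and codifferentials in \cite[Section~4.3]{BG} amount to working these adjoints out, whereas only their norms matter.

\section{Hilbert spaces of forms and multiplication operators}\label{secSpaces}

\subsection{Sobolev spaces}

Let $\M$ be a smooth, closed, connected Riemannian manifold of dimension $m\geq1$, with Riemannian measure $\mu$ of total mass 1. We write $\Lambda^k$ for the bundle of complex $k$-forms, $\Omega^k$ for its smooth sections, and $\eta$ for its fiber inner product. Inner products are conjugate-linear in the first argument. For a smooth tensor field $A$, we set $\norm{A}_{C^r}=\sum_{q=0}^r\sup_\M\abs{\nabla^qA}$, where $\nabla$ is the Levi-Civita connection.

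Fix an $L^2$-orthonormal basis of smooth eigenforms $\phi_{j,k}$ of the Laplacian $d\delta+\delta d$ on $k$-forms, with eigenvalues $\lambda_{j,k}$. For $k=0$ we take them real and write $\phi_j$ and $0=\lambda_0<\lambda_1\leq\cdots$, so that $\phi_0=1$. For $p\geq0$, the Hilbert space $H^p_k$ consists of the $L^2$ forms for which
\[
\norm{\omega}^2_{H^p_k}=\sum_{j=0}^\infty w_p(\lambda_{j,k})\,\abs{\langle\phi_{j,k},\omega\rangle_{L^2}}^2
\]
is finite. Here $w_p(\lambda)=1+\lambda+\cdots+\lambda^p$ for integer $p$, as in \cite{BG}, and $w_p(\lambda)=(1+\lambda)^p$ otherwise. In either case $w_p(\lambda)$ is comparable to $(1+\lambda)^p$. Smooth forms lie in every $H^p_k$ and are dense there. We abbreviate $H^p=H^p_0$, and note that
\[
\phi_i^{(p)}=\phi_i/\norm{\phi_i}_{H^p},\qquad i\geq0,
\]
is an orthonormal basis of $H^p$. The $L^2$ space of complex vector fields is denoted $H_{\mathfrak X}$.

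We use two standard facts; see, e.g., \cite[Chapter~5]{Roe}.
\begin{enumerate}
\item[(E)] \emph{Elliptic estimate.} For integer $p\geq0$, the norms $\norm{\omega}_{H^p_k}$ and $\sum_{q=0}^p\norm{\nabla^q\omega}_{L^2}$ are equivalent on $\Omega^k$.
\item[(S)] \emph{Sobolev inequality.} For integers $r\geq0$ and $s>r+m/2$, there is a constant $C$ such that $\norm{f}_{C^r}\leq C\norm{f}_{H^s}$ for all $f\in C^\infty(\M)$.
\end{enumerate}
For the two theorems of \cite{BG}, the only nontrivial case of (E) that we invoke is $k=p=1$. That case is immediate from boundedness of the Ricci tensor and Bochner's formula,
\[
\norm{d\omega}_{L^2}^2+\norm{\delta\omega}_{L^2}^2=\norm{\nabla\omega}_{L^2}^2+\int_\M\Ric(\bar\omega,\omega)\,d\mu .
\]

\subsection{Multiplication operators}

\begin{lemma}[bundle maps as bounded operators]\label{lemmaMult}
Let $0\leq p\leq r$, with $r$ an integer. Every smooth bundle map $A:\Lambda^k\to\Lambda^l$ acts boundedly from $H^p_k$ to $H^p_l$, with norm at most $C\norm{A}_{C^r}$, where $C$ does not depend on $A$.
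\end{lemma}

\begin{proof}
For $\omega\in\Omega^k$ and $q\leq r$, the Leibniz rule gives $\abs{\nabla^q(A\omega)}\leq C\norm{A}_{C^r}\sum_{a\leq q}\abs{\nabla^a\omega}$ pointwise. For integer $p$, the claim follows from (E) and density.

Non-integer $p$, which does not occur in the theorems of \cite{BG}, follows by expanding in eigenforms and interpolating between orders $0$ and $r$. Indeed, by the Stein--Weiss theorem \cite[Theorem~5.4.1]{BL}, if a linear map between $\ell^2$ spaces with weights $(1+\lambda_{j,k})^t$ and $(1+\lambda_{j,l})^t$ has norm at most $K$ for $t=0$ and $t=r$, then it has norm at most $K$ for $0<t<r$.
\end{proof}

\section{Frames for vector fields and forms}\label{secFrames}

\subsection{Frame elements and main theorem}

\begin{definition}[frame]
A countable indexed family $\{u_n\}$ in a Hilbert space $V$ is a frame if, for some constants $0<C_1\leq C_2<\infty$,
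\[
C_1\norm{v}_V^2\leq\sum_n\abs{\langle u_n,v\rangle_V}^2\leq C_2\norm{v}_V^2,\qquad\forall v\in V.
\]
\end{definition}

For a multi-index $I=(j_1,\ldots,j_k)\in\mathbb N^k$, where $\mathbb N=\{1,2,\ldots\}$, put
\[
d\phi_I=d\phi_{j_1}\wedge\cdots\wedge d\phi_{j_k},\qquad\lambda_I=\lambda_{j_1}+\cdots+\lambda_{j_k}.
\]
The families introduced in \cite{BG} are the following, with $i$ ranging over $\{0,1,\ldots\}$ in each:
\begin{align*}
B^J_{k,p}&=\{\phi_i^{(p)}\,d\phi_I: I\in\{1,\ldots,J\}^k\},&
\widetilde B_{k,p}&=\{e^{-\lambda_I/2}\phi_i^{(p)}\,d\phi_I: I\in\mathbb N^k\},\\
B^J_{\mathfrak X}&=\{\phi_i\grad\phi_j:1\leq j\leq J\},&
\widetilde B_{\mathfrak X}&=\{e^{-\lambda_j/2}\phi_i\grad\phi_j:j\in\mathbb N\}.
\end{align*}

\begin{theorem}[frames for $L^2$ and Sobolev spaces]\label{thmMain}
There is an integer $J_0\geq m$ such that the following hold for every $J\geq J_0$.
\begin{enumerate}
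\item[(i)] For all $k\in\{1,\ldots,m\}$ and $p\geq0$, both $B^J_{k,p}$ and $\widetilde B_{k,p}$ are frames for $H^p_k$.
\item[(ii)] Both $B^J_{\mathfrak X}$ and $\widetilde B_{\mathfrak X}$ are frames for $H_{\mathfrak X}$.
\end{enumerate}
\end{theorem}

Part (ii) and the case $p=0$ of part (i) are \cite[Theorem~4.3]{BG}. The case $k=p=1$ is \cite[Theorem~4.4]{BG}, and the general case is \cite[Conjecture~4.5]{BG}. (The printed conjecture has order $1$ in two places where the paragraph introducing it has order $p$. We follow that paragraph.)

The proof, given in Section~\ref{secProof}, needs two properties of the eigenfunctions. Both follow from (S).

\begin{lemma}[pointwise spanning]\label{lemmaSpan}
There is an integer $J_0\geq m$ such that $d\phi_1,\ldots,d\phi_{J_0}$ span $T_x^*\M$ at every $x\in\M$.
\end{lemma}

\begin{proof}
Given a unit tangent vector $v$, choose a smooth function $f$ with $df(v)\neq0$. The eigenfunction expansion of $f$ converges in every $H^s$, hence in $C^1$ by (S), so $d\phi_j(v)\neq0$ for some $j\geq1$. The open sets $\{v:d\phi_j(v)\neq0\}$ therefore cover the compact unit tangent bundle, and those with $j\leq J_0$ already do so for some $J_0$. Covectors that annihilate no common nonzero vector span the cotangent space, which also forces $J_0\geq m$.
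\end{proof}

\begin{lemma}[summability]\label{lemmaSum}
For every integer $r\geq0$, we have $\sum_je^{-\lambda_j}\norm{\phi_j}_{C^r}^2<\infty$.
\end{lemma}

\begin{proof}
Since $w_s(\lambda)=O(e^{\lambda/2})$, (S) provides a constant $K$ such that, for all finite sums,
\begin{equation}\label{eqSob}
\Big\lVert\sum_jc_j\phi_j\Big\rVert_{C^r}^2\leq K\sum_je^{\lambda_j/2}\abs{c_j}^2 .
\end{equation}
Fix $x\in\M$, take $c_j=e^{-\lambda_j/2}\phi_j(x)$ for $j\leq n$, and let $\sigma(x)=\sum_{j\leq n}e^{-\lambda_j/2}\phi_j(x)^2$. Evaluation at $x$ in \eqref{eqSob} gives $\sigma(x)^2\leq K\sigma(x)$, so $\sigma\leq K$. Integrating over $\M$ and letting $n\to\infty$, we get $\sum_je^{-\lambda_j/2}\leq K$. Applied to a single term, \eqref{eqSob} gives $\norm{\phi_j}_{C^r}^2\leq Ke^{\lambda_j/2}$. The sum in the lemma is thus at most $K^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}\label{secProof}

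Take $J_0$ from Lemma~\ref{lemmaSpan}, and fix $J\geq J_0$, $k$, $p$, and an integer $r\geq p$. Either family in (i) can be written as $\{\phi_i^{(p)}\alpha_I\}$, where $\alpha_I=d\phi_I$ with $I\in\{1,\ldots,J\}^k$, or $\alpha_I=e^{-\lambda_I/2}d\phi_I$ with $I\in\mathbb N^k$. By Lemma~\ref{lemmaMult}, the operators
\[
M_I:H^p\to H^p_k,\qquad M_If=f\alpha_I,
\]
satisfy $\norm{M_I}\leq C\norm{\alpha_I}_{C^r}$. Let $M_I^*:H^p_k\to H^p$ be their Hilbert space adjoints. For $\omega\in H^p_k$, Parseval's identity in $H^p$ gives
\begin{equation}\label{eqParseval}
\sum_{I}\sum_{i}\abs{\langle\phi_i^{(p)}\alpha_I,\omega\rangle_{H^p_k}}^2
=\sum_{I}\sum_{i}\abs{\langle\phi_i^{(p)},M_I^*\omega\rangle_{H^p}}^2
=\sum_I\norm{M_I^*\omega}_{H^p}^2 .
\end{equation}

\smallskip\noindent\emph{Upper bound.}
By \eqref{eqParseval}, we may take $C_2=\sum_I\norm{M_I}^2$, provided that this sum is finite. For $B^J_{k,p}$ it has finitely many terms. For $\widetilde B_{k,p}$, the Leibniz rule gives $\norm{d\phi_I}_{C^r}\leq C\prod_{a=1}^k\norm{\phi_{j_a}}_{C^{r+1}}$, so by Lemma~\ref{lemmaSum},
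\[
\sum_I\norm{M_I}^2\leq C\Big(\sum_je^{-\lambda_j}\norm{\phi_j}_{C^{r+1}}^2\Big)^k<\infty .
\]

\smallskip\noindent\emph{Lower bound.}
Let $F=\{1,\ldots,J_0\}^k$, and define a smooth bundle map $P:\Lambda^k\to\Lambda^k$ by
\[
P\xi=\sum_{I\in F}\eta(\alpha_I,\xi)\,\alpha_I .
\]
By Lemma~\ref{lemmaSpan}, the $\alpha_I$ with $I\in F$ span every fiber, so $\eta(\xi,P\xi)=\sum_{I\in F}\abs{\eta(\alpha_I,\xi)}^2>0$ for $\xi\neq0$. Hence $P$ is invertible in each fiber, and $P^{-1}$ is smooth by Cramer's rule. By Lemma~\ref{lemmaMult}, the bundle maps $Q_I\xi=\eta(\alpha_I,P^{-1}\xi)$ are bounded from $H^p_k$ to $H^p$. The identity $\omega=PP^{-1}\omega$ now reads
\begin{equation}\label{eqIdentity}
\omega=\sum_{I\in F}M_IQ_I\omega .
\end{equation}
Pairing with $\omega$ and applying the Cauchy--Schwarz inequality, we obtain
\[
\norm{\omega}_{H^p_k}^2=\sum_{I\in F}\langle Q_I\omega,M_I^*\omega\rangle_{H^p}
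\leq\Big(\sum_{I\in F}\norm{Q_I}^2\Big)^{1/2}\norm{\omega}_{H^p_k}\Big(\sum_{I}\norm{M_I^*\omega}_{H^p}^2\Big)^{1/2}.
\]
In view of \eqref{eqParseval}, this is the lower frame bound with $C_1=(\sum_{I\in F}\norm{Q_I}^2)^{-1}$, and (i) is proved.

Finally, raising an index with the metric, extended complex-linearly, is a unitary map from $H^0_1$ onto $H_{\mathfrak X}$ that sends $\phi_i\,d\phi_j$ to $\phi_i\grad\phi_j$. So (ii) is the case $k=1$, $p=0$ of (i). \qed

\begin{remark}[admissible values of $J$]
The proof works for any $J_0$ with the property in Lemma~\ref{lemmaSpan}, and that property is also necessary. Indeed, for $k=1$ and $p=0$ we have $M_j^*\omega=\eta(d\phi_j,\omega)$, so \eqref{eqParseval} becomes a pointwise reduction as in \cite{JL}. The lower bound for $B^J_{1,0}$ then reads
\[
C_1\int_\M\abs{\omega}^2\,d\mu\leq\int_\M\sum_{j=1}^J\abs{\eta(d\phi_j,\omega)}^2\,d\mu .
\]
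Multiplying a smooth $\omega$ by cutoffs that concentrate at $x$ gives the same inequality between the integrands at $x$, so $d\phi_1,\ldots,d\phi_J$ span there. Consequently, any $J$ for which $B^J_{\mathfrak X}$ is a frame serves for all $k$ and $p$.
\end{remark}

\section{Discussion}\label{secDiscussion}

We have shown that the frame property in the SEC comes from two features of the generating forms: finitely many of them span every fiber, and their $C^r$ norms are square-summable. The degree $k$ and the order $p$ affect only the constants.

The coefficient functions $Q_I\omega$ in \eqref{eqIdentity} do not depend on $p$, which yields an approximation rate. Let $\omega_L$ be obtained from \eqref{eqIdentity} by projecting each $Q_I\omega$ onto the span of $\phi_0,\ldots,\phi_{L-1}$. For $s\geq p$, the error of this projection, as an operator from $H^s$ to $H^p$, is at most $C(1+\lambda_L)^{-(s-p)/2}$. Lemma~\ref{lemmaMult} then gives
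\[
\norm{\omega-\omega_L}_{H^p_k}\leq C(1+\lambda_L)^{-(s-p)/2}\norm{\omega}_{H^s_k},\qquad\omega\in H^s_k .
\]
Thus smooth forms, including the eigenforms sought by the Galerkin scheme of \cite{BG}, are approximated by the frame elements with $i<L$ faster than any power of $1/\lambda_L$. The antisymmetrized elements and the manifolds with boundary that appear in the experiments of \cite{BG} are not covered by our theorem, and are natural subjects for further work.

\begin{thebibliography}{99}

\bibitem{Bates} J.~Bates, The embedding dimension of Laplacian eigenfunction maps, \emph{Appl. Comput. Harmon. Anal.} \textbf{37} (2014), 516--530.

\bibitem{BBG} P.~B\'erard, G.~Besson, and S.~Gallot, Embedding Riemannian manifolds by their heat kernel, \emph{Geom. Funct. Anal.} \textbf{4} (1994), 373--398.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

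\bibitem{BG} T.~Berry and D.~Giannakis, Spectral exterior calculus, \emph{Comm. Pure Appl. Math.} \textbf{73} (2020), 689--770; arXiv:1802.01209.

\bibitem{DGGS} S.~Das, D.~Giannakis, Y.~Gu, and J.~Slawinska, Learning dynamical systems with the spectral exterior calculus, arXiv:2505.06061 (2025).

\bibitem{Enstad} U.~Enstad, The Balian--Low theorem for locally compact abelian groups and vector bundles, arXiv:1905.06827 (2019).

\bibitem{FL} M.~Frank and D.~R.~Larson, Frames in Hilbert $C^*$-modules and $C^*$-algebras, \emph{J. Operator Theory} \textbf{48} (2002), 273--314.

\bibitem{Jones} I.~Jones, Diffusion geometry, arXiv:2405.10858 (2024).

\bibitem{JL} I.~Jones and D.~Lanners, Computing diffusion geometry, arXiv:2602.06006 (2026).

\bibitem{Portegies} J.~W.~Portegies, Embeddings of Riemannian manifolds with heat kernels and eigenfunctions, \emph{Comm. Pure Appl. Math.} \textbf{69} (2016), 478--518.

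\bibitem{Roe} J.~Roe, \emph{Elliptic Operators, Topology and Asymptotic Methods}, 2nd ed., Longman, 1998.

\bibitem{Sun} W.~Sun, G-frames and g-Riesz bases, \emph{J. Math. Anal. Appl.} \textbf{322} (2006), 437--452; arXiv:math/0508104.

\end{thebibliography}

\end{document}
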